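# Scattering by regular black holes: The Ricci scalar separates a black hole from its Reissner-Nordström mimic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several regular black holes scatter massless scalar waves almost as a Reissner-Nordström black hole does, once the masses and the glory impact parameters are matched. We prove that the remaining difference has a definite sign, fixed by the Ricci scalar $R$ outside the photon sphere. If $R<0$, every order of the glory is brighter than that of the Reissner-Nordström mimic. Moreover, the exact partial-wave cross section into any given backward cone is strictly larger at all sufficiently high frequencies. If $R>0$, the inequalities are reversed. The first case includes the Bardeen, Hayward and Ayón-Beato–García black holes, for every nonzero charge up to extremality. The sign condition cannot be dropped: we construct regular black holes that differ from Reissner-Nordström outside the photon sphere but have exactly its classical cross section and glory parameters.

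## I. INTRODUCTION

Regular black holes (BHs) replace the central singularity by a smooth core. The best known examples are due to Bardeen [1], Ayón-Beato and García (ABG) [2], and Hayward [3]. It is natural to ask whether scattered waves can distinguish them from the standard solutions.

Macedo, de Oliveira and Crispino [4] computed the scalar cross section of the Bardeen BH numerically. They found that its fringes nearly coincide with those of the Reissner-Nordström (RN) BH having the same mass and the same glory impact parameter $b_g$, although the fluxes differ. They concluded that the two may be hard to tell apart. Similar mimicry has since been reported for the ABG [5], Hayward [6] and Frolov [7] BHs, and for massive fields [8]. In higher dimensions, Toshmatov et al. [9] found the backward intensity to be among the clearest differences between matched BHs. All these comparisons are numerical and concern particular models. Energy conditions are known to bound quantities defined at the photon sphere [10], but we know of no general inequality between the cross sections of a BH and of its mimic.

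Here we prove such an inequality for line elements

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}{r}. \tag{1}$$

The Ricci scalar is

$$R=\frac{2-(r^2f)''}{r^2}=16\pi(\rho-p_t), \tag{2}$$

where $\rho$ is the energy density and $p_t$ the tangential pressure. It vanishes for RN, and the dominant energy condition implies $R\ge0$. We assume:

* **(A1)** $f$ is a smooth function of $u=1/r$ from infinity to the horizon $r_h$, where it has a simple or double zero, and $f=1-2Mu+O(u^2)$ with $M>0$.
* **(A2)** $N=f-rf'/2$ has exactly one zero $r_c>r_h$, the photon sphere, and this zero is simple.
* **(A3)** $f''(r)\le0$ for $r\ge r_c$.
* **(A4)** The critical impact parameter satisfies $4M<b_c<3\sqrt3M$.

RN BHs satisfy (A1)–(A3), and (A4) is the interior of their range of $b_c$.

In Sec. II we compare deflection angles and glory intensities. In Sec. III we show that partial-wave cross sections into cones converge to the classical ones. In Sec. IV we prove the main theorem, apply it to the standard regular BHs, and show that its sign condition is needed. Section V contains our final remarks. We use $G=c=1$ and set $M=1$ in Secs. II and III. A label $0$ on $f$, $h$, $\Theta$, $b$ or a cross section refers to the RN metric $f_0=1-2u+zu^2$, with $0\le z\le1$.

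## II. CLASSICAL SCATTERING AND SEMICLASSICAL GLORY

### A. Geodesic scattering

Define

$$y=u\sqrt f,\qquad a=\sqrt f,\qquad n=\frac{dy}{du}=\frac{N}{\sqrt f},\qquad h=\frac1n .$$

Outside the photon sphere, $y$ increases from $0$ to $y_c=1/b_c$, and we use it as the radial coordinate. A null geodesic with impact parameter $b=1/Y$ obeys $(du/d\varphi)^2=Y^2-y^2$. It is deflected by

$$\Theta=2\alpha-\pi,\qquad \alpha(Y)=\int_0^{\pi/2}h(Y\sin\psi)\,d\psi . \tag{3}$$

By (A3), $f'>0$ for $r\ge r_c$, so that $0<n\le a\le1$ for $r>r_c$. Also,

$$4f^{3/2}y_{uu}=2fr^3f''-uf_u^2<0.$$

Hence $dh/dy>0$, and $\Theta$ decreases from $\infty$ to $0$ on $b>b_c$ with nonzero derivative. We write $b(\Theta)$ for the inverse function and set

$$F_p(\Theta)=b^{p-1}\left|\frac{db}{d\Theta}\right| .$$

The classical cross section into the cone $\theta>\theta_*$, with all windings included, is

$$\sigma_{\rm cl}(\theta_*)=2\pi\sum_{j\ge0}\int_{2\pi j+\theta_*}^{2\pi(j+1)-\theta_*}F_2\,d\Theta . \tag{4}$$

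The function $\mathcal M=r(1-f-rf'/2)$ tends to $1$ at infinity and satisfies $d\mathcal M/dr=r^2R/2$. In the variables above,

$$\mu(a,n)\equiv a(1+an-2a^2)=y\mathcal M . \tag{5}$$

Differentiating Eq. (5) and using $y\,da/dy=a(n-a)/n$, we obtain

$$\frac{d(yh)}{dy}=G(a,n)+\frac{r^2R}{2n^3},\qquad G=\frac{\Phi}{n^3},\qquad \Phi=2n^2-6an+6a^2-1 . \tag{6}$$

The comparison with RN rests on a monotonicity property of $G$.

**Lemma 1.** *Let $K=\{\frac12\le a\le1,\ 0<n\le a,\ \mu\le\frac14\}$. Suppose $(a,n)\in K$, $n\le\bar n\le\bar a\le1$ and $\mu(\bar a,\bar n)\ge\mu(a,n)$. Then $G(\bar a,\bar n)\le G(a,n)$.*

*Proof.* On $K$ we have

$$n\le 2a-1+\frac{(2a-1)^2}{4a^2}\le\frac54(2a-1).$$

For $n\le 2a$, $\Phi$ increases with $a$, and for $n\le a$ it decreases with $n$. Inserting $a\ge\frac12+\frac25n$ gives $\Phi\ge\frac12-\frac35n+\frac{14}{25}n^2>0$ on $K$.

If $\bar a\le a$, then $\Phi(\bar a,\bar n)\le\Phi(a,\bar n)\le\Phi(a,n)$. The claim follows because $\bar n\ge n$ and $\Phi(a,n)>0$.

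If $\bar a>a$, follow the level curve of $\mu$ from $(a,n)$ to $(\bar a,n_*)$. Since $\partial_n\mu>0$, we have $n_*\le\bar n$. The condition $n\le a$ reads $\mu\le a-a^3$. It holds at both ends of the curve, and hence along it by concavity. With $t=3a-n$, the slope of the curve is $dn/da=(2at-1)/a^2\ge0$, so the curve stays in $K$. Along it,

$$a^2n^4\frac{dG}{da}=6a^2n(2a-n)-(2t^2-3)(2at-1).$$

On $K$, $t\ge\frac54+\frac a2$, which gives $2t^2-3\ge3a$ and $2at-1\ge2a^2$. The right-hand side is therefore at most $6a^4-6a^3\le0$. Thus $G(\bar a,n_*)\le G(a,n)$. The first case, applied to $(\bar a,n_*)$, completes the proof. ∎

From now on $\epsilon=+1$ if $R\le0$ for $r\ge r_c$, and $\epsilon=-1$ if $R\ge0$ there.

**Proposition 1.** *Assume (A1)–(A3) and $\epsilon R\le0$ for $r\ge r_c$. For any RN BH of the same mass, put $D(b)=\epsilon(\Theta-\Theta_0)$ on $b>\max(b_c,b_c^0)$.*

*(a) If $D(b_1)=0$, then $D\ge0$ for $b\ge b_1$ and $D\le0$ for $b\le b_1$. At $b_1$, $\epsilon(|\Theta_0'|-|\Theta'|)\ge0$, with equality only if $f=f_0$ outside the turning point of that ray.*

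*(b) If $D(b_1)<0$, then $D<0$ for all $b<b_1$.*

*(c) If $\epsilon(f-f_0)\ge0$ for $r\ge r_c$, then $D\le0$ everywhere.*

*Proof.* Compare the two metrics at equal $y$, and put $Z=\epsilon y(h-h_0)$. Here $y<y_c^0\le\frac14$. We have $\mathcal M_0=1$ and $\epsilon(\mathcal M-1)\ge0$. By Eq. (5), one of the metrics has $\mu\le y<\frac14$ throughout: RN if $\epsilon=1$, and $f$ if $\epsilon=-1$. Its $a$ starts at $1$ and cannot reach $\frac12$, where $\mu=\frac14+\frac n4$. Its pair $(a,n)$ therefore stays in $K$.

Wherever $Z\le0$, the other metric has the larger $n$ and the larger $\mu$. Lemma 1 and Eq. (6) then give $dZ/dy\le0$. Consequently there is a $y_*$, possibly an endpoint, such that $Z\ge0$ for $y\le y_*$, while $Z$ is negative and nonincreasing for $y>y_*$.

Let $\Delta(Y)=YD/2$. For $Y\le y_*$ we have $\Delta\ge0$, with equality only if $Z\equiv0$ on $[0,Y]$. For $Y>y_*$, with $Z_-=\max(-Z,0)$,

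$$\Delta=\int_0^{y_*}\frac{Z}{y}\,\frac{Y\,dy}{\sqrt{Y^2-y^2}}-\int_0^{\pi/2}\frac{Z_-(Y\sin\psi)}{\sin\psi}\,d\psi .$$

The first integral is nonincreasing in $Y$. The second has derivative $\int Z_-'(Y\sin\psi)\,d\psi>0$. Thus $\Delta'<0$ for $Y>y_*$. This proves (b), and it proves (a) when $1/b_1>y_*$.

Under the hypothesis of (c), $\int_0^y Z\,dy/y=\epsilon[u(y)-u_0(y)]\le0$. This forces $Z\equiv0$ on $[0,y_*]$, so $\Delta\le0$.

In the remaining case of (a), $Z\equiv0$ on $[0,1/b_1]$, so $f=f_0$ outside the turning point. By Eq. (2), $\epsilon r^2(f-f_0)$ is convex in $r$. It is therefore nonnegative for $r\ge r_c$, and (c) applies. ∎

### B. Glory scattering

The ray with $\Theta=(2j+1)\pi$ and impact parameter $b^{(j)}$ produces the semiclassical glory pattern [11]

$$\frac{d\sigma_{\rm sc}}{d\Omega}=\omega I_j\,J_0^2(\omega b^{(j)}\sin\theta),\qquad I_j=2\pi F_3\big((2j+1)\pi\big). \tag{7}$$

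The dominant fringes are set by $b_g=b^{(0)}$. We call an RN BH with the same $M$ and $b_g$ the *partner* of $f$.

Proposition 1 will control $I_0$. For the higher windings we need to know how RN itself depends on its charge. This is delicate, because $I_0$ is not monotonic in the RN charge [12].

**Proposition 2.** *For RN with $0\le z\le1$, at fixed $\Theta$ we have $\partial_zb<0$. Moreover, $\partial_zF_2>0$ if $\Theta\ge2\pi$, and $\partial_zF_3>0$ if $\Theta\ge3\pi$.*

*Proof.* We drop the label $0$ and put $\eta=1-z$ and $s=1-zu$. For $u\le u_c\le\frac12$ we have $\frac12\le s\le1$ and

$$zf=s^2-\eta,\qquad N=f-us\ge0,\qquad zN=2s^2-s-\eta .$$

Direct differentiation gives

$$-y_{uu}=\frac{W}{f^{3/2}},\qquad H\equiv\frac{dh}{dy}=\frac{W}{N^3},\qquad W=2sf+\eta u,\qquad W_u=3\eta-6s^2 .$$

*Step 1: $\Gamma=H^{-2/3}$ is concave in $y$.* Write $\Gamma=n^2\gamma$ with $\gamma=fW^{-2/3}$. Since $n_u=-\gamma^{-3/2}$, we find $\Gamma_y=-2\gamma^{-1/2}+n\gamma_u$ and $\Gamma_{yy}=\gamma_{uu}$. (This is the classical invariance of the affine curvature of a plane curve.) Next,

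$$zW^{8/3}\gamma_{uu}=-2\eta\,\Pi,\qquad \Pi=8s^3-10\eta s^2-2\eta s-\eta+5\eta^2 .$$

For $\eta\le2s^2-s$ we have $\partial_\eta\Pi\le10s^2-12s-1<0$. So $\Pi$ is at least its value at $\eta=2s^2-s$, which is $s(1-s)(1+6s)\ge0$. The case $z=0$ follows by continuity.

We have $\Gamma(0)=2^{-2/3}$, $\Gamma(y_c)=0$ and $\Gamma_y(0)=-k$, where $k=2^{-2/3}(4+\eta)$. Concavity shows that $yH'/H$ is increasing and that

$$\Gamma_y\le-k,\qquad h\le(1-y/y_c)^{-1/2}. \tag{8}$$

The second bound comes from integrating $H\le2(1-y/y_c)^{-3/2}$ and using $4y_c\le1$.

*Step 2: the charge derivative.* At fixed $y$, $\partial_zu=-u^3/(2N)$. Hence $-\partial_zh=\varpi\,yH$, where

$$\varpi=\frac{u(3-6u+2zu^2)}{2W},\qquad \frac{d\varpi}{dy}=\frac{3(1-u)\sqrt f}{W^2}>0 .$$

Using $f\le s(1-u)$ and then $us\le f$, we get

$$\partial_u\ln\frac{d\varpi}{dy}\ \ge\ \frac{6(2s^2-\eta)}{W}-\frac{2s}{f}\ \ge\ \frac{8(s^2-\eta)}{W}\ \ge\ 0 .$$

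So $\varpi$ is convex in $y$, and $\varpi/y$ is positive and nondecreasing.

*Step 3: reduction.* A dot denotes $Y\partial_Y$, and integrals over $\psi$ are taken as in Eq. (3). Put

$$A=\dot\alpha=\int yH\,d\psi,\qquad \tau=\frac1A\int\varpi\,yH\,d\psi,\qquad P=\frac1A\int\sin\psi\;yH\,d\psi .$$

At fixed $\Theta$, $\partial_z\ln b=-\tau<0$. Since $F_p=b^p/(2A)$, we also have $\partial_z\ln F_p=\dot\tau-p\tau$.

Write $\tau=YP\langle\varpi/y\rangle$, where the average is over $\psi$ with weight $y^2H$. The dot of this average equals $\langle y\,\partial_y(\varpi/y)\rangle$ plus the covariance of the nondecreasing functions $\varpi/y$ and $yH'/H$. Both terms are nonnegative, so $\dot\tau/\tau\ge1+\dot P/P$. As $0<P<1$, it suffices to prove $\dot P>p-1$.

An integration by parts gives

$$J\equiv A(1-P)=\int h\left(\sin\psi-\frac1{1+\sin\psi}\right)d\psi .$$

The bracket is at most $\frac12$, so $\dot J\le A/2$. By Eq. (8), $h\le(1-\sin\psi)^{-1/2}$, and therefore

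$$J\ge\frac\alpha2-\int_0^1\frac{(3+2v)\,dv}{2(1+v)^{3/2}}=\frac\alpha2+1-\frac3{\sqrt2}.$$

With $\kappa=\dot A/A^2$ we obtain

$$\dot P\ge\kappa\left(\frac\alpha2+1-\frac3{\sqrt2}\right)-\frac12 . \tag{9}$$

*Step 4: $\kappa\ge4/3$ for $\Theta\ge2\pi$.* In the variable $x=\cos\psi$, $H$ is decreasing and $yH'=-(1/x-x)\,\partial_xH$. Let $\ell(\xi)$ be the length of the set $\{x\in(0,1):H>\xi\}$. Then

$$A=Y\int_0^{H(Y)}\ell\,d\xi,\qquad \dot A=Y\int_0^{H(Y)}\frac{d\xi}{\ell}.$$

By Eq. (8) and $Y-y\ge Yx^2/2$, we have $H\le[\Gamma(Y)+\beta x^2]^{-3/2}$ with $\beta=kY/2$. Replacing $H$ by this majorant on $0<x<\infty$ increases $\ell$ and preserves the range of $\xi$. Thus

$$A\le\frac{Y}{\Gamma(Y)\sqrt\beta},\qquad \dot A\ge\frac{2Y\sqrt\beta}{\Gamma(Y)^2},\qquad \kappa^2\ge\frac{(4+\eta)^3\,Y}{8}.$$

Evaluating $y$ at $u=1/(2+\eta)$ gives $y_c\ge1/(4+2\eta)$, so $(4+\eta)^3y_c\ge16$. If $\Theta\ge2\pi$, then $3\le2\alpha/\pi\le(1-Y/y_c)^{-1/2}$, so $Y\ge\frac89y_c$. Hence $\kappa\ge4/3$.

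Equation (9) now gives $\dot P>1.14$ for $\alpha\ge3\pi/2$, and $\dot P>2.19$ for $\alpha\ge2\pi$. These are the two required bounds. ∎

## III. PLANAR WAVE SCATTERING

Put $\lambda=l+\frac12$. The radial Klein-Gordon equation is

$$\phi''=(V-\omega^2)\phi,\qquad V=y^2\left(\lambda^2-\tfrac14+r\,\frac{df}{dr}\right),$$

where primes on $\phi$ and $\varrho$ in this section refer to the tortoise coordinate $r_*$. The solution that is ingoing at the horizon is proportional to $e^{-i\omega r_*}+(-1)^{l+1}S_l\,e^{i\omega r_*}$ at infinity, and $|S_l|\le1$. As usual, the amplitude is defined for $\theta\ne0$ by the reduced series [13]

$$(1-\cos\theta)\,g(\theta)=\frac1{2i\omega}\sum_l c_lP_l(\cos\theta),\qquad c_l=(2l+1)S_l-(l+1)S_{l+1}-lS_{l-1}. \tag{10}$$

The exact cross section into a backward cone is

$$\sigma_\omega(\theta_*)=\int_{\theta>\theta_*}|g|^2\,d\Omega .$$

The next statement is the correspondence expected from Ford and Wheeler's analysis [14]. Related rigorous WKB estimates appear in Refs. [15,16]. We include a proof that covers the horizon and the long-range tail.

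**Proposition 3.** *Under (A1)–(A3), $\sigma_\omega(\theta_*)\to\sigma_{\rm cl}(\theta_*)$ as $\omega\to\infty$, for each $\theta_*\in(0,\pi)$.*

*Proof.* Let $b=\lambda/\omega$ and $\omega\ge1$, and fix a small $\delta>0$. For $b\le b_c-\delta$ there is no turning point. The Liouville-Green bound (Ref. [17], Chap. 6) then gives $S_l=O(1/\omega)$, because $y^2$ and its $r_*$ derivatives are integrable. All estimates below are uniform in $b\ge b_c+\delta$.

*Step 1: the horizon condition.* Fix $r_2<r_c<r_1$ with $y(r_2)>y(r_1)>1/(b_c+\delta)$. For large $\lambda$, $V$ increases up to $r_2$, and $V-\omega^2\ge C\lambda^2$ on $[r_2,r_1]$ with $C>0$. Normalize $\phi\sim e^{-i\omega r_*}$ at the horizon and put $\varrho=|\phi|^2$. We claim that $\varrho'(r_1)\ge0$.

Up to the inner turning point, $|\phi'|^2+(\omega^2-V)\varrho$ decreases from the value $2\omega^2$. So $|\phi'|\le\sqrt2\,\omega$ there, and $\varrho\le4$ while $V\le\omega^2/2$. By (A1), the remaining stretch has tortoise length $O(b)$. Hence $\varrho=O(\lambda^2)$ at the turning point.

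Inside the barrier, flux conservation gives

$$\varrho''\ge\frac{2\omega^2}{\varrho}+2(V-\omega^2)\varrho .$$

If $\varrho'(r_1)<0$, then by convexity $\varrho$ decreases from the turning point to $r_1$. The second term makes $\varrho(r_c)$ exponentially small in $\lambda$. The first term gives $\varrho(r_c)\ge\omega\,[r_*(r_1)-r_*(r_c)]$. This is a contradiction for large $\lambda$, which proves the claim.

*Step 2: the phase.* For $r\ge r_1$ set $T=\ln(Y/y)$ and $\phi=(h/y)^{1/2}w$. Then

$$w_{TT}=[\lambda^2E+U(y)]\,w,\qquad E=h^2(1-e^{2T}),$$

where $U$ is smooth in $y$ and $U(0)=0$. Define $\zeta$ by $\zeta\,\zeta_T^2=E$, with $\zeta=0$ at $T=0$. Olver's theorem (Ref. [17], Chap. 11, Sec. 7) provides the solution

$$(\zeta/E)^{1/4}\left[(1+A_1\lambda^{-2})\,{\rm Ai}(\lambda^{2/3}\zeta)+B_0\lambda^{-4/3}{\rm Ai}'(\lambda^{2/3}\zeta)\right]$$

and its Bi counterpart. These, and their derivatives, have errors $O(\lambda^{-3})$ relative to the Airy envelopes, provided that $|\zeta|^{1/2}B_0$ and $|\zeta|^{1/2}B_1$ have bounded variation. Here $A_i(\zeta)$ and $B_i(\zeta)$ are Olver's coefficients.

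This condition holds uniformly. Near $T=0$, the equation depends smoothly on $Y$, down to $Y=0$. Elsewhere the coefficients are built from inverse powers of $\zeta$ and from the function $U|E|^{-1/2}$ and $|E|^{-1/4}(|E|^{-1/4})_{TT}$. These two functions, with all their $T$ and $\ln Y$ derivatives, are $O(y+e^{2T})$ for $T\le-1$ and $O(e^{-T})$ for $T\ge1$. Both bounds have uniformly bounded integrals.

At $r_1$, the Bi solution has a negative logarithmic derivative of order $\lambda$. By Step 1, the physical solution has ${\rm Re}(w_T/w)\ge-O(1)$ there. Matching at $r_1$ shows that its Bi component is exponentially small. Letting $T\to\infty$, we find

$$S_l=\exp\!\big[i\omega\chi(b)+i\chi_1(b)/\lambda\big]+O(\lambda^{-2}).$$

Here $\chi_1$ and $b\,d\chi_1/db$ are bounded, and

$$\chi=\pi b+2\lim_{r\to\infty}\left[\int\sqrt{1-b^2y^2}\,dr_*-r_*\right],$$

the integral running from the outer turning point to $r$. Thus $d\chi/db=-\Theta$. Since $\Theta=O(b^{-1})$ and $d\Theta/db=O(b^{-2})$,

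$$S_{l\pm1}=e^{\mp i\Theta}S_l+O\!\left(\frac1{b\lambda}+\frac1{\lambda^2}\right),\qquad c_l=2\lambda(1-\cos\Theta)S_l+O\!\left(\frac1b+\frac1\lambda\right). \tag{11}$$

*Step 3: summation.* The squared $L^2$ norm of the series (10) is $\sum_l\pi|c_l|^2/(2\lambda\omega^2)$. The errors in Eq. (11) contribute $O(\omega^{-2})$ to it. The modes with $b\le b_c-\delta$ contribute $o(1)$. Those with $|b-b_c|<\delta$ contribute $O(\delta)$, because $|c_l|\le4\lambda$.

In the orthonormal Legendre basis, multiplication by $\cos\theta$ has norm one and couples neighboring $l$ with coefficients tending to $\frac12$. By Eq. (11), it acts on the modes with $b\ge b_c+\delta$ as multiplication by $\cos\Theta(b)$, up to an error that vanishes in norm. Letting $\omega\to\infty$ and then $\delta\to0$, we obtain for every integer $j\ge0$

$$\int\cos^j\theta\,(1-\cos\theta)^2|g|^2d\Omega\ \to\ 2\pi\int_{b_c}^\infty\cos^j\Theta\,(1-\cos\Theta)^2\,b\,db .$$

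Convergence of all moments on $[-1,1]$ implies weak convergence of the measures in $\cos\theta$. The limit measure has no atoms, since $\Theta$ is strictly monotonic. We may therefore integrate $(1-\cos\theta)^{-2}$ over $\theta>\theta_*$, which gives Eq. (4). ∎

## IV. RESULTS

**Theorem.** *Let $f$ satisfy (A1)–(A4). Suppose that $\epsilon R\le0$ for $r\ge r_c$, and that $R$ does not vanish identically there. An RN partner, if it exists, is unique. It exists whenever $1-2M/r\le f\le(1-M/r)^2$ for $r\ge r_c$. Relative to the partner:*

*(i) $\epsilon(I_j-I_j^0)\ge0$ for every $j\ge0$. The inequality is strict unless $R\equiv0$ outside the turning point of the $j$th glory ray.*

*(ii) $\epsilon(b_c^0-b_c)>0$, and $\epsilon[\sigma_{\rm cl}(\theta_*)-\sigma_{\rm cl}^0(\theta_*)]>0$ for every $\theta_*\in(0,\pi)$.*

*(iii) For every $\theta_*\in(0,\pi)$ there is an $\omega_*$ such that the exact wave cross sections satisfy*

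$$\epsilon\,[\sigma_\omega(\theta_*)-\sigma^0_\omega(\theta_*)]>0\qquad\text{for all }\omega>\omega_* .$$

*Proof.* Let $b_0(\Theta;z)$ be the RN impact parameter, which decreases strictly with $z$ by Proposition 2. This gives uniqueness.

If $\epsilon=1$, then $b(\Theta)\ge b_0(\Theta;1)$. Otherwise, by Proposition 1(b), the deflection would stay below the extremal RN one down to $b_c>4M$, where the former diverges and the latter does not. If $\epsilon=-1$, the same argument with $b_c<3\sqrt3M$ gives $b(\Theta)\le b_0(\Theta;0)$. Under the stated bounds on $f$, Proposition 1(c) supplies the opposite bound in each case. Continuity in $z$ then gives a partner.

Let $z_g$ be the parameter of the partner. Proposition 1(a) gives (i) for $j=0$, together with

$$\epsilon\,[b(\Theta)-b_0(\Theta;z_g)]\ \begin{cases}\ge0,&\Theta\le\pi,\\ \le0,&\Theta\ge\pi.\end{cases} \tag{12}$$

Hence for each $\Theta\ge\pi$ there is a $z(\Theta)\in[0,1]$ with $b(\Theta)=b_0(\Theta;z(\Theta))$ and $\epsilon[z(\Theta)-z_g]\ge0$. Apply Proposition 1(a) to this RN BH, and then Proposition 2:

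$$\epsilon F_p(\Theta)\ \ge\ \epsilon F_p^0(\Theta;z(\Theta))\ \ge\ \epsilon F_p^0(\Theta;z_g). \tag{13}$$

This holds for $p=2$ if $\Theta\ge2\pi$, and for $p=3$ if $\Theta\ge3\pi$. The first inequality is strict unless $R\equiv0$ outside the turning point. In particular, it is strict for all large $\Theta$. The case $p=3$ completes (i).

The $j=0$ term of Eq. (4) is $\pi[b(\theta_*)^2-b(2\pi-\theta_*)^2]$, and Eq. (12) orders it. Equation (13) orders the other terms, strictly for large $j$. The same two equations order $b_c^2=b(2\pi)^2-2\int_{2\pi}^\infty F_2\,d\Theta$. This proves (ii), and (iii) follows from Proposition 3. ∎

We now verify the hypotheses for the standard models and for the model of Fan and Wang [18] that has a Maxwell limit. Put $x=r/q$ and $X=r^2+q^2$. The condition $N>0$ takes the form $\Psi(x)>3M/q$.

| BH | $m(r)$ | upper limit on $q/M$ | $\Psi(x)$ | $x_1$ |
|---|---|---|---|---|
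| Bardeen | $Mr^3/X^{3/2}$ | $4/(3\sqrt3)$ | $(x^2+1)^{5/2}/x^4$ | $5/2$ |
| Hayward | $Mr^3/(r^3+q^3)$ | $(32/27)^{1/3}$ | $(x^3+1)^2/x^5$ | $2$ |
| ABG | $Mr^3/X^{3/2}-q^2r^3/(2X^2)$ | $\approx0.634$ | $(x^2+1)^{5/2}/x^4+2/\sqrt{x^2+1}$ | $3$ |
| Fan–Wang | $Mr^3/(r+q)^3$ | $1/6$ | $(x+1)^4/x^3$ | $4$ |

The first three limits are the extremal charges.

Each $\Psi$ has a single minimum. For ABG, $\Psi'$ has the sign of $v^3(v-5)/(v-1)^3-2$ with $v=x^2+1$, which is negative for $v\le5$ and increasing afterwards. In each case $\Psi(x_1)<3M/q$, and $N(r_h)\le0$. This gives (A1), (A2) and $r_c>x_1q$. Next,

$$R_{\rm B}=\frac{6Mq^2(4q^2-r^2)}{X^{7/2}},\qquad f''_{\rm B}=-\frac{2M(2r^4-11q^2r^2+2q^4)}{X^{7/2}},$$

$$R_{\rm H}=\frac{12Mq^3(2q^3-r^3)}{(r^3+q^3)^3},\qquad f''_{\rm H}=-\frac{4M(r^6-7q^3r^3+q^6)}{(r^3+q^3)^3},$$

$$R_{\rm ABG}=R_{\rm B}+\frac{12q^4(r^2-q^2)}{X^4},\qquad f''_{\rm ABG}=f''_{\rm B}+\frac{2q^2(3r^4-8q^2r^2+q^4)}{X^4},$$

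$$R_{\rm FW}=\frac{24Mq^2}{(r+q)^5},\qquad f''_{\rm FW}=-\frac{4M(r^2-4qr+q^2)}{(r+q)^5}.$$

For $r\ge x_1q$, all four models have $f''<0$, the first three have $R<0$, and the last has $R>0$. For ABG one uses $M\sqrt X\ge4q^2$.

Finally, consider $e=2r(M-m)>0$. For the first three models $e$ is bounded and convex on $r\ge x_1q$, hence nonincreasing. Its value at $x_1q$ is at most $Mq$, $4Mq/9$ and $0.88Mq+0.81q^2$, respectively, and each of these is below $M^2$. For the fourth model, $e<6Mq\le M^2$. Thus $f>1-2M/r$ everywhere, and $f<(1-M/r)^2$ for $r\ge r_c$. This gives (A4) and the existence of a partner.

**Corollary.** *Every Bardeen, Hayward and ABG BH with $q>0$, extremal ones included, has a unique RN partner. Compared with it, the regular BH has a strictly brighter glory at every order and a strictly smaller $b_c$. At all sufficiently high frequencies, it scatters strictly more flux into any given backward cone. For the Fan–Wang BH with $0<q\le M/6$, all these inequalities are reversed.*

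The inequality for $b_c$ also explains why matching $b_c$ and matching $b_g$ select different RN charges, as seen numerically in Ref. [5].

Without a sign condition on $R$, the mimicry can be exact at the classical level. The construction uses the standard Abel inversion of the deflection angle (see, e.g., Ref. [19]).

**Proposition 4.** *For each RN BH with $0<z<1$ there is an infinite-dimensional family of regular BHs satisfying (A1)–(A4) and the weak energy condition, with the following properties. They differ from RN outside the photon sphere. They share its $M$ and $b_c$, all its glory parameters $b^{(j)}$ and $I_j$, and its classical differential cross section at every angle.*

*Proof.* Take a small, smooth, nonzero function $B(\Theta)$, compactly supported in $(0,\pi)\cup(\pi,2\pi)$, with $B(2\pi-\Theta)=B(\Theta)$. Set $\tilde b^2=b_0^2+B$. This changes $F_2$ by $-B'/2$, and the changes at $\Theta=\theta$ and $\Theta=2\pi-\theta$ cancel. All the listed quantities are therefore unchanged.

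The corresponding $\tilde\alpha-\alpha_0$ is smooth and compactly supported in $0<Y<y_c$. Inverting Eq. (3), we define

$$\tilde u=u+\frac{2y}{\pi}\int_0^{\pi/2}(\tilde\alpha-\alpha_0)(y\sin\psi)\,\sin\psi\,d\psi,\qquad \tilde f=\frac{y^2}{\tilde u^2},$$

with $y=u\sqrt{f_0}$. The correction is smooth across the photon sphere, and we cut it off between there and the horizon. This metric has deflection $\tilde\Theta\neq\Theta_0$ and is a small, compactly supported perturbation of RN. So (A1)–(A4) persist, as do the inequalities $\rho>0$ and $\rho+p_t=-r\rho'/2>0$.

For $r<M$, which lies inside the horizon, replace $\rho$ by a smooth nonincreasing continuation that is constant near $r=0$ and encloses the same mass $M(1-z/2)$. This is possible because that mass exceeds $\frac{4\pi}3M^3\rho(M)=Mz/6$. The result has a de Sitter core and obeys the weak energy condition. ∎

By the Theorem, $R$ changes sign outside the photon sphere for each of these BHs.

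## V. FINAL REMARKS

Matching the mass and the fringe width, as in Ref. [4], leaves a residual in the backscattered flux whose sign is opposite to that of the Ricci scalar. This holds for a whole class of metrics, includes all windings, and carries over to the exact partial-wave cross section at high frequency. Within the class, a residual that vanishes at high frequency for even one cone forces the geometry outside the photon sphere to be RN.

The residual measures the matter outside the photon sphere, and regularity of the core does not fix its sign, as the Fan–Wang example shows. For any BH obeying (A1)–(A4), a glory brighter than that of its partner implies that $R<0$ somewhere outside the photon sphere. The dominant energy condition must then fail there.

Our wave inequality concerns fluxes into cones rather than individual angles, and we have not estimated the threshold $\omega_*$. Statement (i) concerns the coefficients of the semiclassical formula (7). The rays throughout are null geodesics of the spacetime, as appropriate for a test scalar field. It would be interesting to know whether the same rule holds for the massive fields of Ref. [8] and the higher-dimensional BHs of Ref. [9].
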